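\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\overline{\nu}}
\newcommand{\ob}{\overline{b}}
\newcommand{\oy}{\overline{y}}
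\newcommand{\1}{\mathbf{1}}
\newcommand{\bx}{\mathsf{x}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ee}{\mathsf{e}}
\allowdisplaybreaks

\title[Nonlinear Semimartingales with Critical H\"older Volatility]{Nonlinear Semimartingales with Jumps\\ and Critical H\"older Volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonlinear semimartingales; sublinear expectation; Feller property; generalized coupling; path-dependent stochastic differential equation; uniqueness in law}
\subjclass[2020]{60G65, 60H10, 34K50, 49J53, 93E20}

\begin{document}

\begin{abstract}
We study the value function of a semimartingale with jumps whose local characteristics are uncertain and path-dependent. Criens and Niemann proved its lower semicontinuity for locally Lipschitz coefficients and square integrable jumps of finite variation. We show that, in the directions where the diffusion is elliptic, a continuous drift and a $1/2$-H\"older volatility suffice for continuity. Further, the jumps may have infinite variation and no moments. The exponent $1/2$ is optimal: for every $p>1/4$, lower semicontinuity fails for a uniformly elliptic volatility with modulus $\sqrt{\delta}\log^p(1/\delta)$. In the absence of uncertainty, we obtain uniqueness in law at the endpoint of the H\"older range of Kulik and Scheutzow, and non-uniqueness below it.
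\end{abstract}

\maketitle

\section{Introduction}
A \emph{nonlinear semimartingale} is described by a \emph{value function}
\begin{equation}\label{eq:v}
v(t,\omega):=\sup_{P\in\cC(t,\omega)}E^P[\psi],\qquad (t,\omega)\in\bR_+\times D(\bR_+;\bR^d).
\end{equation}
Here, $\cC(t,\omega)$ collects the laws that follow the path $\omega$ up to time $t$ and continue as a semimartingale with differential characteristics in a prescribed random set. Examples are Peng's $G$-Brownian motion \cite{Peng} and the nonlinear L\'evy processes of Neufeld and Nutz \cite{NN}. Continuity of $v$ is what links these objects to Feller semigroups and to Hamilton--Jacobi--Bellman equations.

Upper semicontinuity of $v$ is a matter of compactness. Lower semicontinuity is more delicate, because every law in $\cC(t,\omega)$ has to be reproduced from nearby initial data. It was left open by Hollender \cite{Hol}, and it may fail for continuous coefficients; see \cite{PCP} for a recent theory of the resulting discontinuous semigroups. For continuous paths, positive results are given in \cite{CNa}, and in \cite{CNb} for one-dimensional Markovian models. In the presence of jumps, Criens and Niemann \cite[Theorem~2.12]{CN} proved lower semicontinuity by strong stability of stochastic differential equations, following \cite{EKNJ}. They assume that all coefficients are locally Lipschitz in the path and that the jumps are square integrable and of finite variation.

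In this paper we determine the H\"older regularity that is needed when the noise is non-degenerate. Our main result, Theorem~\ref{thm:lsc}, contains \cite[Theorem~2.12]{CN}. In the directions where the diffusion is elliptic, it only asks for a continuous drift and a volatility that is $1/2$-H\"older in the supremum norm. It also admits jumps of infinite variation, and a jump part of finite activity that has no moments and is merely continuous in the path. Theorem~\ref{thm:sharp} shows that the exponent $1/2$ cannot be lowered.

The closest earlier results beyond the Lipschitz class concern equations without uncertainty and without jumps. Kulik and Scheutzow \cite[Theorem~2.1]{KS} proved uniqueness in law and the Feller property for non-degenerate delay equations whose diffusion coefficient is H\"older of order strictly larger than $1/2$. Hamaguchi and Taguchi \cite{HT} localized their assumptions and obtained rates for the Euler scheme. For bounded coefficients, Theorem~\ref{thm:unique} reaches the order $1/2$. To the best of our knowledge, this endpoint and the counterexample below it are new even for a single continuous equation.

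Our proof uses the generalized coupling method of \cite{HMS,KS}, applied to an Euler scheme as in \cite{HT}. An auxiliary drift keeps an approximation close to a given process, and a change of measure removes that drift. In \cite{KS}, and in the recent work \cite{Han} on the stochastic heat equation, the energy of the drift tends to zero, so the change of measure vanishes in total variation. At the exponent $1/2$ this mechanism is not available, and we replace it by two observations. First, a drift that blows up at the boundary of a thin tube confines the approximation with an energy that is \emph{bounded} uniformly in the radius of the tube. Second, this drift tends to zero \emph{weakly}, which forces the Girsanov densities to tend to one weakly in $L^2$. That is enough, although the control is only measurable.

The framework and the main results are presented in Section~\ref{sec:main}, and the Markovian case in Section~\ref{sec:markov}. Section~\ref{sec:ex} contains the counterexample. In Section~\ref{sec:euler} we introduce controlled Euler schemes. The regularity results are proved in Section~\ref{sec:proofs} and their Markovian consequence in Section~\ref{sec:pfmarkov}.

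\section{Nonlinear Semimartingales with H\"older Volatility}\label{sec:main}

\subsection{The Framework}
We adopt the setting of \cite{CN}. Let $\Omega:=D(\bR_+;\bR^d)$ carry the Skorokhod $J_1$ topology, the coordinate process $X$ and the predictable $\sigma$-field $\mathscr P$ of its natural filtration. We write $|\cdot|$ for Euclidean and Frobenius norms, $\|\omega\|_t:=\sup_{s\le t}|\omega(s)|$ and $\|\omega\|_{t-}:=\sup_{s<t}|\omega(s)|$. Characteristics refer to a fixed Lipschitz truncation function $h$. L\'evy measures $K$ are topologized by weak convergence of $(|x|^2\wedge1)K(dx)$.

Let $F$ be a parameter space and let $\n$ be a $\sigma$-finite measure on a Lusin space $L$. We are given $\mathcal B(F)\otimes\mathscr P$-measurable coefficients $b(f,t,\omega)\in\bR^d$ and $\sigma(f,t,\omega)\in\bR^{d\times d'}$, and a $\mathcal B(F)\otimes\mathscr P\otimes\mathcal B(L)$-measurable coefficient $k(f,t,\omega,z)\in\bR^d$. Let $K(f,t,\omega)$ be the image of $\n$ under $k(f,t,\omega,\cdot)$, restricted to $\bR^d\setminus\{0\}$, and set
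\[
\Theta(t,\omega):=\{(b,\sigma\sigma^*,K)(f,t,\omega)\colon f\in F\}.
\]
The set $\cC(t,\omega)$ consists of all laws $P$ on $\Omega$ such that $P(X=\omega\text{ on }[0,t])=1$ and $X_{\cdot+t}$ is a semimartingale, for its natural right-continuous filtration, with absolutely continuous characteristics whose densities lie in $\Theta(\cdot+t,X)$ almost everywhere. For a bounded upper semianalytic $\psi\colon\Omega\to\bR$, we define $v$ by \eqref{eq:v}.

Fix an arbitrary $T>0$. Initial data $(t,\omega)\in[0,T]\times\Omega$ are compared in the pseudometric
\[
\dd((t,\omega),(s,\alpha)):=|t-s|+\|\omega(\cdot\wedge t)-\alpha(\cdot\wedge s)\|_T,
\]
and sequences of laws converge in the weak sense. We call $\psi$ \emph{$\cC(t,\omega)$-a.s.\ (lower, upper semi)continuous} if the set of points where it lacks this property is null for each $P\in\cC(t,\omega)$.

\subsection{Regularity of the Value Function}
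The first condition is \cite[Condition~2.7]{CN}.

\begin{condition}\label{c:basic}
The space $F$ is compact and metrizable, $\Theta$ has convex values, and $f\mapsto(b,\sigma\sigma^*,K)(f,t,\omega)$ is continuous for all $(t,\omega)$. For every $H>0$, the function $|b|+|\sigma|+\int(|k|^2\wedge1)\,d\n$ is bounded on $F\times[0,H]\times\Omega$, and $\n(|k|>R)\to0$ as $R\to\infty$, uniformly on this set.
\end{condition}

Next, we separate compensated jumps from a part of finite activity. Given a Borel partition $L=L_0\cup L_1$, the corresponding drift is
\[
\ob:=b+\int_{L_0}(k-h(k))\,d\n-\int_{L_1}h(k)\,d\n .
\]
For a coefficient $\varphi$, we abbreviate $[\varphi]:=\varphi(f,t,\omega)-\varphi(f,t,\alpha)$, and we set
\[
\varpi(f,t,\omega,\alpha):=|[\ob]|+|[\sigma]|^2+\int_{L_0}|[k]|^2\,d\n+\int_{L_1}(|[k]|\wedge1)\,d\n .
\]

\begin{condition}\label{c:cont}
There are a Borel partition $L=L_0\cup L_1$ with $\n(L_1)<\infty$ and a function $\beta\in L^2(L_0,\n)$ such that $|k(f,t,\omega,z)|\le\beta(z)$ for all $(f,t,\omega)$ and $z\in L_0$. Moreover, for every $t$,
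\[
\|\omega^n-\omega\|_t\to0\quad\Longrightarrow\quad\sup_{f\in F}\varpi(f,t,\omega^n,\omega)\to0 .
\]
\end{condition}

Under these two conditions, $\ob$ and $\varpi$ are well-defined and bounded on bounded time intervals.

\begin{theorem}\label{thm:usc}
Assume Conditions \ref{c:basic} and \ref{c:cont}. Then $\cC$ is upper hemicontinuous with non-empty compact values. That is, $\cC(t,\omega)\ne\emptyset$, and if $(t^n,\omega^n)\to(t,\omega)$ and $P^n\in\cC(t^n,\omega^n)$, then $(P^n)$ has an accumulation point in $\cC(t,\omega)$. In particular, $v$ is upper semicontinuous at $(t,\omega)$ if $\psi$ is $\cC(t,\omega)$-a.s.\ upper semicontinuous.
\end{theorem}

This complements \cite[Theorem~2.9]{CN}, which needs no envelope $\beta$ but requires continuity in the Skorokhod topology. We turn to lower semicontinuity.

\begin{condition}\label{c:crit}
There is an orthogonal projection $\Pi$ of $\bR^d$, with complement $\Pi^\perp$, such that the following holds. For every $N>0$ there are $C_N>0$ and $\gamma_N\in L^2(L_0,\n)$ such that, for all $f\in F$, $t\le N$ and $\|\omega\|_t\vee\|\alpha\|_t\le N$, with $\delta:=\|\omega-\alpha\|_t$,
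\begin{enumerate}
\item[\textup{(i)}] $\Pi\le C_N\,\sigma\sigma^*(f,t,\omega)$ in the sense of quadratic forms;
\item[\textup{(ii)}] $|\Pi[\sigma]|^2\le C_N\delta$;
\item[\textup{(iii)}] $|\Pi^\perp[\ob]|+|\Pi^\perp[\sigma]|\le C_N\delta$, and $|[k](z)|\le\gamma_N(z)\delta$ for $z\in L_0$.
\end{enumerate}
\end{condition}

By predictability, the coefficients at a time $t>0$ only depend on the path on $[0,t)$. Hence, $\|\cdot\|_t$ may be replaced by $\|\cdot\|_{t-}$ in this condition. The following is our main result.

\begin{theorem}\label{thm:lsc}
Assume Conditions \ref{c:basic}, \ref{c:cont} and \ref{c:crit}. Then $\cC$ is lower hemicontinuous. That is, if $(t^n,\omega^n)\to(t,\omega)$ and $P\in\cC(t,\omega)$, then there are $P^n\in\cC(t^n,\omega^n)$ with $P^n\to P$. In particular, $v$ is lower semicontinuous at $(t,\omega)$ if $\psi$ is $\cC(t,\omega)$-a.s.\ lower semicontinuous.
\end{theorem}

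\begin{corollary}\label{cor:cont}
Under Conditions \ref{c:basic}, \ref{c:cont} and \ref{c:crit}, $v$ is continuous at $(t,\omega)$ whenever $\psi$ is $\cC(t,\omega)$-a.s.\ continuous.
\end{corollary}

\begin{remark}
(a) In \cite[Condition~2.10]{CN}, $b$ and $\sigma$ are locally Lipschitz, and the above bounds for $k$ hold on all of $L$ with $\beta,\gamma_N\in L^1(\n)\cap L^2(\n)$. Since $x\mapsto x-h(x)$ is Lipschitz, $\ob$ is then locally Lipschitz for $L_1=\emptyset$, and Conditions \ref{c:cont} and \ref{c:crit} hold with $\Pi=0$. Thus, Theorem~\ref{thm:lsc} contains \cite[Theorem~2.12]{CN}. Corollary~\ref{cor:cont} contains \cite[Corollary~2.13]{CN}, and it shows that the Skorokhod continuity assumed there can be dropped.

(b) For $\Pi=\mathrm{id}$, no modulus of continuity is imposed on the drift, and the volatility is elliptic and locally $1/2$-H\"older. Other projections cover partially degenerate systems.

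(c) Let $h$ be odd, $\n(dz)=|z|^{-d-a}dz$ with $a\in(0,2)$, and $k=\kappa_0(f,t,\omega)z$ for a bounded matrix $\kappa_0$ that is Lipschitz in $\omega$, uniformly in $(f,t)$. With $L_1=\{|z|>1\}$ we get $\ob=b$, and the requirements on $k$ in Conditions \ref{c:cont} and \ref{c:crit} are met. Such stable jumps are excluded by \cite[Condition~2.10]{CN} for every $a$.
\end{remark}

The proof of Theorem~\ref{thm:lsc} also yields well-posedness when there is no uncertainty.

\begin{theorem}\label{thm:unique}
Assume Conditions \ref{c:basic}, \ref{c:cont} and \ref{c:crit}, and let $F$ be a singleton. Then each $\cC(t,\omega)$ has exactly one element. It is the weak limit, as $m\to\infty$, of the laws of the Euler schemes from Definition~\ref{def:scheme}.
\end{theorem}

Finally, part (ii) of Condition~\ref{c:crit} is optimal up to a logarithm. We write $\bx$ for the constant path with value $x$.

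\begin{theorem}\label{thm:sharp}
Let $p>1/4$, $d=d'=1$, $b=0$, $k=0$, and let $F$ be a singleton. There is a predictable $\sigma\colon\bR_+\times\Omega\to[\frac12,\frac32]$, Skorokhod continuous in $\omega$, with
\begin{equation}\label{eq:logmod}
|\sigma(t,\omega)-\sigma(t,\alpha)|\le C\sqrt\delta\,\log^p(e+1/\delta),\qquad\delta=\|\omega-\alpha\|_t,
\end{equation}
for which $\cC(0,\mathsf 0)$ has more than one element. Moreover, for some $\psi\in C_b(\Omega;\bR)$, the map $x\mapsto v(0,\bx)$ is not lower semicontinuous at $0$.
\end{theorem}

This bounded $\sigma$ is H\"older of every order below $1/2$. Consequently, Theorems \ref{thm:lsc} and \ref{thm:unique} hold for a H\"older exponent in Condition~\ref{c:crit}~(ii) if and only if that exponent is at least $1/2$. We do not decide the moduli $\sqrt\delta\log^p(1/\delta)$ with $0<p\le1/4$.

\section{The Markovian Case}\label{sec:markov}
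Suppose in this section that the coefficients depend on $(t,\omega)$ only through $x=\omega(t-)$. For $\psi\in C_b(\bR^d;\bR)$ and $g\in C^2_b(\bR^d;\bR)$, set
\[
S_t(\psi)(x):=\sup_{P\in\cC(0,\bx)}E^P[\psi(X_t)],\qquad G(x,g):=\sup_{f\in F}\cL g(f,1,\bx,x),
\]
where, for general coefficients evaluated at $(f,t,\omega)$,
\[
\cL g(f,t,\omega,x):=\langle\nabla g(x),b\rangle+\tfrac12\operatorname{tr}[\nabla^2g(x)\sigma\sigma^*]+\int\big[g(x+k)-g(x)-\langle\nabla g(x),h(k)\rangle\big]d\n .
\]
The next result extends \cite[Theorems~3.8~(ii) and 3.11]{CN}, and viscosity solutions are understood as there.

\begin{corollary}\label{cor:markov}
Assume Conditions \ref{c:basic}, \ref{c:cont} and \ref{c:crit}, and let $(b,\sigma\sigma^*,K)$ be jointly continuous in $(f,x)$. Then $(S_t)_{t\ge0}$ is a sublinear Markovian semigroup on $C_b(\bR^d;\bR)$. For $\psi\in C_b(\bR^d;\bR)$, the function $u(t,x)=S_t(\psi)(x)$ is a continuous viscosity solution to
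\[
\partial_tu(t,x)=G(x,u(t,\cdot)),\qquad u(0,\cdot)=\psi .
\]
\end{corollary}

The counterexample behind Theorem~\ref{thm:sharp} is path-dependent, and we claim no optimality in the Markovian class.

\section{Example: A Volatility Cascade}\label{sec:ex}
In this section we prove Theorem~\ref{thm:sharp}, using Theorem~\ref{thm:usc}. As in Tsirelson's equation \cite{Tsi}, time is cut into intervals that accumulate at zero, and the coefficient on each interval reads the path on the preceding one. Here, it estimates the sign of a small perturbation of the volatility and repeats it with twice the amplitude.

Fix $q\in(1,4p)$. For $j\ge1$, let $s_j:=\sum_{i\ge j}i^{-q}$ and $I_j:=(s_{j+1},s_j]$. Divide $I_j$ into $N_j:=\lceil45\pi\,4^j\log(j+1)\rceil$ cells of length $l_j:=j^{-q}/N_j$. For a cell $I$ with left and right halves $I^-$ and $I^+$, set
\[
\mathsf h_I(\omega):=\sqrt{12}\,l_j^{-3/2}\Big(\int_{I^+}\omega(s)\,ds-\int_{I^-}\omega(s)\,ds\Big),\qquad
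a_j(\omega):=\frac{\sqrt{\pi/2}}{N_j}\sum_{I\subset I_j}|\mathsf h_I(\omega)| .
\]
With $\chi(x):=(x\wedge1)\vee(-1)$, define
\[
\Gamma_j:=\chi\big(2^{j+1}(a_j-1)\big),\qquad\phi_j(\omega):=\chi\big(\Gamma_{j+1}(\omega)+4^j\omega(0)\big),
\]
\[
\sigma(t,\omega):=1+\sum_{j\ge1}2^{-j}\phi_j(\omega)\1_{I_j}(t),\qquad\psi:=\Gamma_1 .
\]
All these functionals are Skorokhod continuous in $\omega$. As $\phi_j$ only depends on the path on $[0,s_{j+1}]$, $\sigma$ is predictable.

\smallskip
\emph{The modulus.} The functional $a_j$ is Lipschitz for $\|\cdot\|_{s_j}$ with constant $\sqrt{6\pi}\,l_j^{-1/2}$. Since $q<4p$, it follows that $\phi_j$ is Lipschitz for $\|\cdot\|_{s_{j+1}}$ with constant $C4^jj^{2p}$. Hence, for $t\in I_j$,
\[
|\sigma(t,\omega)-\sigma(t,\alpha)|\le2^{-j}\min\{2,C4^jj^{2p}\delta\}.
\]
If $4^j\delta\ge1$, this is at most $2\sqrt\delta$. Otherwise $j\le\log(1/\delta)$, and the inequality $\min\{x,y\}\le\sqrt{xy}$ gives the bound $\sqrt{2C\delta}\,j^p$. This proves \eqref{eq:logmod}. In particular, Conditions \ref{c:basic} and \ref{c:cont} hold.

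\smallskip
\emph{Propagation of the sign.} Let $P\in\cC(0,\bx)$. Then $W:=\int_0^\cdot\sigma(s,X)^{-1}dX_s$ is a Brownian motion. As $\sigma$ is constant in time on $I_j$ and $\mathsf h_I$ annihilates constants,
\[
a_j(X)=(1+2^{-j}\phi_j(X))\,a_j(W).
\]
For a cell $I=(r,r+l]$, the difference of integrals in $\mathsf h_I(W)$ equals $\int_I\min\{s-r,r+l-s\}\,dW_s$, which has variance $l^3/12$. So the $\mathsf h_I(W)$ are independent standard normal variables. As a function of them, $a_j(W)$ has mean one and Lipschitz constant $(\pi/(2N_j))^{1/2}$. By Gaussian concentration,
\[
\sum_{j\ge1}P\big(|a_j(W)-1|>2^{-j}/3\big)\le\sum_{j\ge1}2e^{-4^{-j}N_j/(9\pi)}\le\sum_{j\ge1}2(j+1)^{-5}<\tfrac14 .
\]
Thus, with probability at least $3/4$, we have $|a_j(X)-1-2^{-j}\phi_j(X)|\le2^{-j-1}$ for all $j$. On this event, $\phi_j=\pm1$ implies $\Gamma_j=\pm1$.

Let $x>0$. Then $\phi_j=1$ as soon as $4^jx\ge2$, and $\Gamma_{j+1}=1$ implies $\phi_j=1$. By downward induction, $\Gamma_1=1$ on the above event, and so $E^P[\psi]\ge1/2$. In the same way, $E^P[\psi]\le-1/2$ if $x<0$.

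We let $x\downarrow0$ and $x\uparrow0$. By Theorem~\ref{thm:usc}, there are $P^+,P^-\in\cC(0,\mathsf0)$ with $E^{P^+}[\psi]\ge1/2$ and $E^{P^-}[\psi]\le-1/2$. Hence $P^+\neq P^-$ and $v(0,\mathsf0)\ge1/2$, whereas $v(0,\bx)\le-1/2$ for all $x<0$. \qed

\section{Control Rules and Euler Schemes}\label{sec:euler}
From now on, Conditions \ref{c:basic} and \ref{c:cont} are in force. For $s>0$ and $m\in\bN$, let $\eta_m(s):=(\lceil ms\rceil-1)/m$ be the last point of the grid $\mathbb Z/m$ strictly before $s$. Let $\eta_\infty(s):=s$, and write $y^{m,s}:=y(\cdot\wedge\eta_m(s))$ for $y\in\Omega$. If $y_n\to y$ locally uniformly and $m_n\to\infty$, then
\begin{equation}\label{eq:grid}
\|y_n^{m_n,s}-y\|_s\to0\quad\text{at every continuity point $s>0$ of $y$.}
\end{equation}

\begin{definition}\label{def:scheme}
Let $m\in\overline\bN:=\bN\cup\{\infty\}$. Consider a stochastic basis that carries a $d'$-dimensional Brownian motion $W$, a Poisson random measure $\p$ with compensator $ds\,\n(dz)$, and a predictable $F$-valued process $\f$. Put $\widetilde\p:=\p-ds\,\n(dz)$. An \emph{$m$-scheme started at $(t,\omega)$} is an adapted c\`adl\`ag process $Y$ with $Y=\omega$ on $[0,t]$ and
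\begin{equation}\label{eq:scheme}
dY_s=\ob\,ds+\sigma\,dW_s+\int_{L_0}k\,\widetilde\p(ds,dz)+\int_{L_1}k\,\p(ds,dz),\qquad s>t,
\end{equation}
where the coefficients are evaluated at $(\f_s,s,Y^{m,s})$.
\end{definition}

For $m<\infty$, the scheme is defined explicitly, one grid cell after another. For $m=\infty$, it is a weak solution to the controlled equation. An atom of $\p$ in $(t,t+\delta]\times L_1$ has probability at most $\delta\,\n(L_1)$. Together with Doob's inequality, this shows that all schemes satisfy
\begin{equation}\label{eq:short}
E\Big[\sup_{t\le s\le t+\delta}|Y_s-Y_t|^2\wedge1\Big]\le C_T\,\delta,\qquad t,\delta\in[0,T].
\end{equation}

Let $\bM$ be the compact metrizable space of measures on $\bR_+\times F$ whose first marginal is the Lebesgue measure, with the vague topology. Its generic element is $M$, and $M_r(\varphi):=\int_0^r\int\varphi\,dM$ for $\varphi\in C_c(\bR_+\times F)$. We rely on two facts from \cite{CN}. The first is part of \cite[Theorem~5.1]{CN}. The second follows from \cite[Lemma~5.5]{CN} and the representation theorem \cite[Theorem~14.68]{Jac}; see the proof of \cite[Proposition~6.4]{CN}.

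\begin{lemma}\label{lem:CN}
\textup{(i)} Let $\mu$ be a law on $\Omega\times\bM$ under which $X=\omega$ on $[0,t]$ and, for all $g\in C_b^2(\bR^d;\bR)$,
\[
g(X_s)-\int_t^s\int_F\cL g(f,r,X,X_r)\,M(dr,df),\qquad s\ge t,
\]
is a martingale for the filtration generated by the variables $X_r$ and $M_r(\varphi)$. Then $\mu\circ X^{-1}\in\cC(t,\omega)$.

\textup{(ii)} Every $P\in\cC(t,\omega)$ is the law of an $\infty$-scheme started at $(t,\omega)$.
\end{lemma}

The next statement combines Prohorov's theorem with results of Jacod and M\'emin on weak-strong convergence \cite[Corollary~2.9, Proposition~2.11, Theorem~2.16]{JM}; see also \cite[Section~2]{CPS}.

\begin{lemma}\label{lem:JM}
Let $E_1,E_2$ be Polish spaces. Let $\mu_n$ be laws on $E_1\times E_2$ with a common first marginal and tight second marginals. Suppose that they are carried by a Borel set $\mathcal G$ with closed sections $\mathcal G_a\subset E_2$, $a\in E_1$. Then there are a subsequence and a law $\mu$ on $\mathcal G$ such that $\int\Psi\,d\mu_n\to\int\Psi\,d\mu$ along this subsequence, for every bounded Borel function $\Psi$ such that $\Psi(a,\cdot)$ restricted to $\mathcal G_a$ is continuous for all $a$.
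\end{lemma}

It is known that Skorokhod convergence becomes locally uniform once the jumps are dominated by those of a fixed function, cf.\ \cite[Section~2]{CPS}. We include the short argument.

\begin{lemma}\label{lem:dom}
For $a\in D(\bR_+;\bR)$, let $\Omega_a$ be the set of all $y\in\Omega$ with $|\Delta y(s)|^2\wedge1\le|\Delta a(s)|$ for all $s>0$. If $y_j\in\Omega_a$ and $y_j\to y$ in $\Omega$, then $y_j\to y$ locally uniformly. In particular, $\Omega_a$ is closed.
\end{lemma}
\begin{proof}
Take time changes $\lambda_j\to\mathrm{id}$ with $y_j\circ\lambda_j\to y$ locally uniformly. If $\Delta y(s)\ne0$, then $|\Delta a(\lambda_j(s))|$ is eventually bounded away from zero. As $a$ is c\`adl\`ag, $\lambda_j(s)=s$ for large $j$. Now let $r_j\to s$ be any convergent sequence. Either $y$ is continuous at $s$, or, for large $j$, the points $r_j$ and $\lambda_j(r_j)$ are both $<s$ or both $\ge s$. In either case, $y(\lambda_j(r_j))-y(r_j)\to0$. Hence $y\circ\lambda_j\to y$, and therefore $(y_j-y)\circ\lambda_j\to0$, locally uniformly.
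\end{proof}

\begin{lemma}\label{lem:gen}
Let $g\in C_b^2(\bR^d;\bR)$. If $\|\omega^n-\omega\|_s\to0$ and $x^n\to x$, then
\[
\sup_{f\in F}|\cL g(f,s,\omega^n,x^n)-\cL g(f,s,\omega,x)|\to0 .
\]
\end{lemma}
\begin{proof}
In terms of $\ob$, the function $\cL g$ equals
\[
\langle\nabla g,\ob\rangle+\tfrac12\operatorname{tr}[\nabla^2g\,\sigma\sigma^*]+\int_{L_0}\big[g(\cdot+k)-g-\langle\nabla g,k\rangle\big]d\n+\int_{L_1}\big[g(\cdot+k)-g\big]d\n .
\]
Take any $f_n\in F$. Condition~\ref{c:cont} takes care of the first two terms. It also gives $k(f_n,s,\omega^n,\cdot)-k(f_n,s,\omega,\cdot)\to0$ $\n$-a.e., along a subsequence of any given subsequence. The first integrand is locally Lipschitz in $(x,k)$, with $|k|\le\beta$, and it is bounded by $C\beta^2$. The second is bounded and Lipschitz. The claim follows by dominated convergence.
\end{proof}

\section{Proofs of the Regularity Results}\label{sec:proofs}
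We first show that limits of schemes belong to $\cC$, which gives Theorem~\ref{thm:usc}. Then we show that every element of $\cC$ can be approximated by schemes with nearby initial data, which gives Theorems \ref{thm:lsc} and \ref{thm:unique}.

\subsection{Upper semicontinuity: Proof of Theorem \ref{thm:usc}}

\begin{proposition}\label{prop:compact}
Let $(t^n,\omega^n)\to(t,\omega)$ and let $m_n\to\infty$ in $\overline\bN$. For each $n$, let $Y^n$ be an $m_n$-scheme started at $(t^n,\omega^n)$. Then a subsequence of the laws of $Y^n$ converges to an element of $\cC(t,\omega)$.
\end{proposition}
\begin{proof}
Put $m_\infty:=\infty$, $\alpha^n:=\omega^n(\cdot\wedge t^n)$ and $\alpha^\infty:=\omega(\cdot\wedge t)$, so that $\alpha^n\to\alpha^\infty$ uniformly. The processes $\widetilde Y^n:=Y^n-\alpha^n$ are semimartingales that start at zero. Their characteristics obey the bounds of Condition~\ref{c:basic}, so their laws are tight by \cite[Theorem~VI.4.18]{JS}. With $\f^n$ and $\p^n$ the control and the Poisson measure of $Y^n$, set
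\[
M^n:=\delta_{\f^n_s}(df)\,ds,\qquad A^n:=\int_0^\cdot\int_L\big(\beta^2\1_{L_0}+\1_{L_1}\big)\,d\p^n .
\]
The law of the subordinator $A^n$ does not depend on $n$, and $\widetilde Y^n\in\Omega_{A^n}$ a.s. We apply Lemma~\ref{lem:JM} to the laws $\mu_n$ of $(A^n,(\widetilde Y^n,M^n,n))$, with $E_1=D(\bR_+;\bR)$, $E_2=\Omega\times\bM\times\overline\bN$ and $\mathcal G_a=\Omega_a\times\bM\times\overline\bN$. Let $\mu$ be the resulting limit. Its last coordinate equals $\infty$.

For $(y,M,n)\in E_2$, write $\oy:=\alpha^n+y$. By Lemma~\ref{lem:dom}, convergence in $\mathcal G_a$ entails locally uniform convergence of $y$ and $\oy$. In particular, the laws of $Y^n$ converge along the subsequence to the $\mu$-law of $\oy$. Further, $\|y\|_t\wedge1$ is an admissible test function, and \eqref{eq:short} yields $y=0$ on $[0,t]$ $\mu$-a.s.

Take $t<s_1<s_2$ and $g\in C^2_b(\bR^d;\bR)$. Let $\Xi$ be a bounded continuous function of finitely many variables $\oy(r)$ and $M_r(\varphi)$ with $r\le s_1$, and set
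\[
\Psi(y,M,n):=\Xi\cdot\Big[g(\oy(s_2))-g(\oy(s_1))-\int_{s_1}^{s_2}\int_F\cL g\big(f,s,\oy^{\,m_n,s},\oy(s)\big)M(ds,df)\Big].
\]
We claim that the bounded function $\Psi$ is continuous on $\mathcal G_a$. Let $(y_j,M_j,n_j)\to(y,M,n)$ in $\mathcal G_a$. Either $n_j=n$ eventually, or $n=\infty$ and \eqref{eq:grid} applies. In both cases, Lemma~\ref{lem:gen} shows that the integrands converge uniformly in $f$, for a.e.\ $s$. By dominated convergence, we may replace them by their limit. This limit is bounded, measurable in $s$ and continuous in $f$, by Condition~\ref{c:basic}. Since all $M_j$ have the same first marginal, its $M_j$-integrals converge to its $M$-integral \cite[Corollary~2.9]{JM}. This proves the claim.

By It\^o's formula, $\int\Psi\,d\mu_n=0$ once $t^n<s_1$. Hence $\int\Psi\,d\mu=0$. A monotone class argument and right-continuity at $s_1=t$ show that the $\mu$-law of $(\oy,M)$ satisfies the hypothesis of Lemma~\ref{lem:CN}~(i).
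\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:usc}]
Proposition~\ref{prop:compact} with constant initial data, a constant control and $m_n=n$ shows $\cC(t,\omega)\neq\emptyset$. With $m_n=\infty$ and Lemma~\ref{lem:CN}~(ii), it gives the accumulation points. For the last claim, take $P^n\in\cC(t^n,\omega^n)$ that are $1/n$-optimal. Pass to a subsequence that realizes $\limsup v(t^n,\omega^n)$ and along which $P^n\to P\in\cC(t,\omega)$. The upper semicontinuous envelope of $\psi$ equals $\psi$ $P$-a.s. So the Portmanteau theorem gives $\limsup E^{P^n}[\psi]\le E^P[\psi]\le v(t,\omega)$.
\end{proof}

\subsection{Lower semicontinuity: Proof of Theorems \ref{thm:lsc} and \ref{thm:unique}}
Let $d_\Omega\le1$ be the Skorokhod metric from \cite[Section~3.5]{EK}. It satisfies $d_\Omega(\omega,\alpha)\le\|\omega-\alpha\|_H+e^{-H}$ for all $H>0$. Let $\rho$ be the associated Kantorovich metric, which metrizes weak convergence. The core of the paper is the following approximation.

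\begin{proposition}\label{prop:key}
Assume in addition Condition~\ref{c:crit}. Let $(t^n,\omega^n)\to(t,\omega)$, $P\in\cC(t,\omega)$ and $\varepsilon>0$. For all integers $n\ge2$ and $m\ge1$, there is an $m$-scheme started at $(t^n,\omega^n)$ such that the laws $P^{n,m}$ of these schemes satisfy
\[
\limsup_{n\to\infty}\rho(P^{n,m_n},P)\le3\varepsilon
\]
for every sequence of integers $m_n\to\infty$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:CN}~(ii), $P$ is the law of an $\infty$-scheme, again called $X$, on a basis with measure $\bP$ and with data $W,\p,\f$. Choose $H>T$ with $e^{-H}\le\varepsilon$, and then $N\ge H$ such that
\[
\zeta:=\inf\{s\colon|X_s|\ge N-2\}\wedge H\quad\text{satisfies}\quad\bP(\zeta<H)\le\varepsilon .
\]
Let $B$ be twice the supremum of $|\ob|$ over $F\times[0,H]\times\Omega$, and set
\[
\kappa:=1+3C_N,\qquad\Lambda^*:=(B^2+2C_N)H/\varepsilon .
\]
Put $\varsigma_s:=\sigma(\f_s,s,X)^+\,\Pi\,\1_{(0,\zeta]}(s)$, where $^+$ is the Moore--Penrose inverse. This process is predictable, and Condition~\ref{c:crit}~(i) yields
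\begin{equation}\label{eq:inverse}
\sigma(\f_s,s,X)\,\varsigma_s=\Pi\quad\text{for }0<s\le\zeta,\qquad\|\varsigma_s\|_{\mathrm{op}}^2\le C_N .
\end{equation}
None of these objects depends on $n$ or $m$. Finally, for $R>0$ and $x\in\Pi\bR^d$ with $|x|<R$, define
\[
\Phi(x,R):=-R\log\Big(1-\frac{|x|^2}{R^2}\Big)=\sum_{j\ge1}\frac{|x|^{2j}}{jR^{2j-1}},\qquad w(x,R):=\frac{x/R}{1-|x|^2/R^2}.
\]
The function $\Phi$ is nonnegative and nonincreasing in $R$. Using $(1-|x|^2/R^2)^{-1}\le1+|w|^2$, we find
\begin{equation}\label{eq:Phi}
\nabla_x\Phi=2w,\qquad\|\nabla_x^2\Phi\|_{\mathrm{op}}\le\frac2R\,(1+3|w|^2).
\end{equation}

\emph{Step 1: The coupling.} Fix $n$ and $m$, suppress them in the notation, and let $t_*:=t^n\vee t$. For a coefficient $\varphi$, write
\[
D_s\varphi:=\varphi(\f_s,s,Y^{m,s})-\varphi(\f_s,s,X^{m,s}),\qquad D'_s\varphi:=\varphi(\f_s,s,X^{m,s})-\varphi(\f_s,s,X).
\]
We construct a process $Y$, a continuous $\Pi\bR^d$-valued process $U$ and a stopping time $\tau$ as follows. The process $Y$ equals $\omega^n$ on $[0,t^n]$ and solves \eqref{eq:scheme} afterwards, with $W$ replaced by
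\[
\widehat W:=W-\int_0^\cdot\theta_s\,ds,\qquad\theta_s:=\varsigma_su_s,\qquad u_s:=\kappa\,w(U_s,R_s)\1_{(t_*,\tau]}(s).
\]
Here,
\begin{gather}
U_s=\int_{t_*}^{(s\vee t_*)\wedge\tau}\big(\Pi D_r\ob\,dr+\Pi D_r\sigma\,d\widehat W_r-u_r\,dr\big),\label{eq:U}\\
V:=Y-X-U,\qquad R_s:=\frac1n+\|V\|_{\eta_m(s)},\qquad\Lambda_s:=\Phi(U_s,R_s)+\int_0^s|u_r/\kappa|^2dr,\notag\\
\tau:=\inf\{s\ge t_*\colon s\ge\zeta\ \text{ or }\ \|V\|_s\ge\tfrac12\ \text{ or }\ \Lambda_s\ge\Lambda^*\},\notag
\end{gather}
with $R_0:=1/n$. Notice that $t_*\le\tau\le H$.

This system can be solved cell by cell. On a cell $(i/m,(i+1)/m]$, the radius $R$ is constant. The radius, the processes $D\ob$ and $D\sigma$, and the coefficients of $Y$ are determined by $X$, $\f$ and the construction up to time $i/m$. Until $\tau$, equation \eqref{eq:U} reads
\[
dU=\Pi D\ob\,ds+\Pi D\sigma\,dW-\kappa\,(\mathrm{id}+\Pi D\sigma\,\varsigma)\,w(U,R)\,ds ,
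\]
and its noise is additive. On $\{\Phi(\cdot,R)\le\Lambda^*\}$ we have $1-|x|^2/R^2\ge e^{-n\Lambda^*}$, so $w(\cdot,R)$ is bounded and Lipschitz there. We extend it to a bounded Lipschitz field on $\Pi\bR^d$ and solve for $U$. Then we obtain $Y$ and $V$ by integration, and stop the feedback at $\tau$. The process $\Lambda$ is continuous on each cell. It can only drop when a new cell is entered, because $R$ is nondecreasing. Hence $\Lambda\le\Lambda^*$ up to $\tau$, the extension of $w$ is never used, and
\begin{equation}\label{eq:tau}
\{\tau<H\}\subset\{\zeta<H\}\cup\{\|V\|_\tau\ge\tfrac12\}\cup\{\Lambda_\tau=\Lambda^*\}.
\end{equation}
For $t_*<s\le\tau$ we have $|U_s|<R_s\le1$, and therefore
\begin{equation}\label{eq:tube}
\|Y^{m,s}-X^{m,s}\|_s\le2R_s,\qquad\|X^{m,s}\|_s\vee\|Y^{m,s}\|_s\le N .
\end{equation}
Thus, Condition~\ref{c:crit} applies to $D_s\ob$, $D_s\sigma$ and $D_sk$ with $\delta\le2R_s$.

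By \eqref{eq:inverse}, $\int_0^\infty|\theta_s|^2ds\le c:=C_N\kappa^2\Lambda^*$. Let $Z$ be the value at time $H$ of the stochastic exponential of $\int\langle\theta,dW\rangle$, and set $dQ:=Z\,d\bP$. Then
\begin{equation}\label{eq:Z}
\bE[Z^2]\le e^c,\qquad\bE[Z^{-1}]\le e^c .
\end{equation}
By Girsanov's theorem, $\widehat W$ is a $Q$-Brownian motion, and $\p$ keeps its compensator under $Q$. So $Y$ is an $m$-scheme under $Q$. We define $P^{n,m}$ to be its law.

\smallskip
\emph{Step 2: The energy is bounded.} On $(t_*,\tau]$ we have $|\Pi D\ob|\le B$ and, by \eqref{eq:tube} and Condition~\ref{c:crit}~(ii), $|\Pi D\sigma|^2\le2C_NR$. We apply It\^o's formula under $Q$ on each cell. By \eqref{eq:Phi}, the drift of $\Phi(U,R)$ is at most
\[
2B|w|-2\kappa|w|^2+2C_N(1+3|w|^2)\le B^2+2C_N-|w|^2 .
\]
The factor $1/R$ from the Hessian has cancelled; this is where the exponent $1/2$ enters. The martingale part has a bounded integrand, and the changes of $R$ only decrease $\Phi$. Since $\Lambda_{t_*}=0$, we get $E^Q[\Lambda_\tau]\le(B^2+2C_N)H$, and so
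\begin{equation}\label{eq:energy}
Q(\Lambda_\tau=\Lambda^*)\le\varepsilon .
\end{equation}

\emph{Step 3: The tube collapses.} From now on, $m=m_n$ and all limits are taken as $n\to\infty$. By \eqref{eq:Z} and the Cauchy--Schwarz inequality, convergence in probability under $\bP$ and under $Q=Q^n$ are equivalent. For uniformly bounded variables, both are equivalent to convergence in $L^1(Q^n)$.

Under $Q$, the Brownian term of $X$ is $\sigma\,d\widehat W+\sigma\theta\,ds$, and $\sigma(\f,\cdot,X)\theta=u$ by \eqref{eq:inverse}. Consequently, $u$ cancels in the equation for $V$. We obtain $V=V_{t_*}+\mathsf G+\mathsf J+\ee$ on $[t_*,\tau]$, where the following processes vanish up to $t_*$ and are stopped at $\tau$:
\begin{gather*}
d\mathsf G=\Pi^\perp D\ob\,ds+\Pi^\perp D\sigma\,d\widehat W+\int_{L_0}Dk\,d\widetilde\p,\qquad d\mathsf J=\int_{L_1}Dk\,d\p,\\
d\ee=D'\ob\,ds+D'\sigma\,d\widehat W+\int_{L_0}D'k\,d\widetilde\p+\int_{L_1}D'k\,d\p .
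\end{gather*}
Convergence of the initial data and \eqref{eq:short} give $\|V\|_{t_*}=\|Y-X\|_{t_*}\to0$ in probability. By \eqref{eq:grid}, Condition~\ref{c:cont} and dominated convergence,
\[
\int_0^H\varpi(\f_s,s,X^{m,s},X)\,ds\to0
\]
boundedly and $\bP$-a.s. Hence $\|\ee\|_H\to0$ in probability. Here we use Doob's inequality for the martingale terms, and the compensation formula for $\int\int_{L_1}(|D'k|\wedge1)\,d\p$.

For stopping times $\varrho=\varrho^n\le\tau$, write $R^*_\varrho:=\sup_{t_*<s\le\varrho}R_s$, with $\sup\emptyset:=0$. We claim that, in probability,
\begin{equation}\label{eq:impl}
R^*_\varrho\to0\quad\Longrightarrow\quad\int_0^H\1_{(t_*,\varrho]}(s)\,\varpi(\f_s,s,Y^{m,s},X^{m,s})\,ds\to0 .
\end{equation}
Indeed, $\varpi(\cdot,Y^{m,s},X^{m,s})\le2\varpi(\cdot,Y^{m,s},X)+2\varpi(\cdot,X^{m,s},X)$. Along subsequences with $R^*_\varrho\to0$ a.s., the integrand therefore tends to zero for a.e.\ $s$, by \eqref{eq:grid}, \eqref{eq:tube} and Condition~\ref{c:cont}.

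Let $T_0:=0$, and let $T_1,T_2,\dots$ be the successive times of the atoms of $\p$ in $L_1$, with value $\infty$ if there are none. We prove by induction that $\|\mathsf J\|_{T_j}\to0$ in probability. This is trivial for $j=0$. Suppose it holds for $j$, and put $\varrho:=\tau\wedge T_{j+1}$. Then
\[
\pi_j:=\Big(\frac1n+\|V\|_{t_*}+\|\ee\|_H+\|\mathsf J\|_{T_j}\Big)\wedge1\to0\quad\text{in }L^2(Q^n),
\]
and $R_s\le\pi_j+\|\mathsf G\|_{s-}$ for $t_*<s\le\varrho$. By Doob's inequality, \eqref{eq:tube} and Condition~\ref{c:crit}~(iii), for $r\le H$,
\[
E^Q\big[\|\mathsf G\|^2_{r\wedge\varrho}\big]\le C\,E^Q\Big[\int_0^r\1_{(t_*,\varrho]}R_s^2\,ds\Big]\le2CH\,E^Q[\pi_j^2]+2C\int_0^rE^Q\big[\|\mathsf G\|^2_{s\wedge\varrho}\big]ds,
\]
where $C$ does not depend on $n$. The left side is finite because $R\le1$. Gronwall's lemma yields $\|\mathsf G\|_\varrho\to0$, and hence $R^*_\varrho\to0$, in probability. By \eqref{eq:impl} and the compensation formula,
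\[
E^Q\Big[\int_0^H\int_{L_1}\1_{(t_*,\varrho]}\,(|Dk|\wedge1)\,d\p\Big]\to0 .
\]
Thus $\|\mathsf J\|_{T_{j+1}}\to0$ in probability, which completes the induction.

We have shown that $\|\mathsf G\|_{T_j}+\|\mathsf J\|_{T_j}\to0$ for each $j$. As $\bP(T_j\le H)\to0$ for $j\to\infty$, it follows that $\|V\|_\tau\to0$ in probability. Since $\|U\|_H\le R^*_\tau\le1/n+\|V\|_\tau$, we conclude that
\begin{equation}\label{eq:collapse}
\|V\|_\tau+R^*_\tau+\|U\|_H+\|Y-X\|_\tau\to0\quad\text{in probability.}
\end{equation}

\emph{Step 4: The change of measure disappears.} We solve \eqref{eq:U} for $\int_0^\cdot u_s\,ds$. The integral of $\Pi D\ob$ tends to zero by \eqref{eq:impl}. The stochastic integral tends to zero because its quadratic variation is at most $2C_NHR^*_\tau$. Together with \eqref{eq:collapse}, this gives
\[
\sup_{s\le H}\Big|\int_0^su^n_r\,dr\Big|\to0\quad\text{in probability,}\qquad\text{while}\quad\int_0^H|u^n_r|^2dr\le\kappa^2\Lambda^* .
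\]
So every subsequence has a further one along which, a.s., $u^n\to0$ weakly in $L^2([0,H];\bR^d)$. The process $\varsigma$ is bounded and does not depend on $n$. Hence, for all $0\le r<r'\le H$,
\begin{equation}\label{eq:weak}
\int_r^{r'}\theta^n_s\,ds\to0\quad\text{boundedly in probability.}
\end{equation}

Let $\mathcal I\subset L^2(\bP)$ be the closed linear span of the variables $\langle\xi,W_{r'}-W_r\rangle$, where $0\le r<r'\le H$ and $\xi$ is a bounded vector that is measurable at time $r$. It consists of the square integrable stochastic integrals with respect to $W$ on $[0,H]$. By \eqref{eq:Z}, the sequence $Z^n-1$ lies in $\mathcal I$ and is bounded. As $\widehat W$ is a $Q^n$-Brownian motion, \eqref{eq:weak} yields
\[
\bE\big[(Z^n-1)\langle\xi,W_{r'}-W_r\rangle\big]=E^{Q^n}\big[\langle\xi,W_{r'}-W_r\rangle\big]=E^{Q^n}\Big[\Big\langle\xi,\int_r^{r'}\theta^n_s\,ds\Big\rangle\Big]\to0 .
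\]
Thus $Z^n-1\to0$ weakly in $\mathcal I$. By orthogonal projection onto $\mathcal I$, it also tends to zero weakly in $L^2(\bP)$. In particular,
\begin{equation}\label{eq:setwise}
Q^n(A)\to\bP(A)\quad\text{for every event }A .
\end{equation}

\emph{Step 5: Conclusion.} Neither $X$ nor $\zeta$ depends on $n$. So \eqref{eq:setwise} shows that $\rho(Q^n\circ X^{-1},P)\to0$ and $\lim Q^n(\zeta<H)\le\varepsilon$. By \eqref{eq:tau}, \eqref{eq:energy} and \eqref{eq:collapse}, we get $\limsup Q^n(\tau<H)\le2\varepsilon$. Finally,
\[
\rho(P^{n,m_n},Q^n\circ X^{-1})\le E^{Q^n}[d_\Omega(Y,X)]\le E^{Q^n}\big[\|Y-X\|_\tau\wedge1\big]+e^{-H}+Q^n(\tau<H),
\]
and the limit superior of the right side is at most $3\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lsc}]
Take $\varepsilon>0$ and the laws $P^{n,m}$ from Proposition~\ref{prop:key}. For fixed $n$, we apply Proposition~\ref{prop:compact} with the constant initial datum $(t^n,\omega^n)$ and $m\to\infty$. It provides an $m_n\ge n$ with $\rho(P^{n,m_n},\cC(t^n,\omega^n))\le1/n$. Therefore,
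\[
\limsup_{n\to\infty}\rho(P,\cC(t^n,\omega^n))\le3\varepsilon .
\]
As $\varepsilon$ is arbitrary, there are $P^n\in\cC(t^n,\omega^n)$ with $P^n\to P$. If $\psi$ is $P$-a.s.\ lower semicontinuous, the Portmanteau theorem for its lower semicontinuous envelope gives
\[
\liminf_{n\to\infty}v(t^n,\omega^n)\ge\liminf_{n\to\infty}E^{P^n}[\psi]\ge E^P[\psi].
\]
It remains to take the supremum over $P\in\cC(t,\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $F$ be a singleton and $m<\infty$. Given the past at the start of a cell, an $m$-scheme has independent increments on that cell, with characteristics determined by its own past. Hence all $m$-schemes started at $(t,\omega)$ have the same law $P^{(m)}$. For any $P\in\cC(t,\omega)$, Proposition~\ref{prop:key} with constant initial data and $m_n=n$ gives $\limsup\rho(P^{(n)},P)\le3\varepsilon$ for all $\varepsilon>0$. So $P=\lim P^{(n)}$. Since $\cC(t,\omega)\ne\emptyset$ by Theorem~\ref{thm:usc}, the claim follows.
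\end{proof}

\section{Proof for the Markovian Case}\label{sec:pfmarkov}
We prove Corollary~\ref{cor:markov}. Let $(t^n,x^n)\to(t,x)$, and suppose that $P^n\in\cC(0,\bx^n)$ converge to $P\in\cC(0,\bx)$. The characteristics under $P$ are absolutely continuous, so $X$ is $P$-a.s.\ continuous at $t$. By Skorokhod's representation theorem, $E^{P^n}[\psi(X_{t^n})]\to E^P[\psi(X_t)]$. As in the proofs above, upper and lower hemicontinuity of $\cC$ now give upper and lower semicontinuity of $(t,x)\mapsto S_t(\psi)(x)$.

The hypotheses of the corollary include \cite[Condition~3.1]{CN}. Under that condition, $(S_t)$ is a sublinear Markovian semigroup \cite[Proposition~3.6]{CN}, and $t^{-1}(S_t(g)(x)-g(x))\to G(x,g)$ as $t\downarrow0$ for $g\in C_c^\infty(\bR^d;\bR)$ \cite[Proposition~3.10]{CN}. By \cite[Lemma~7.4]{CN}, the orbits of every jointly continuous sublinear Markovian semigroup on $C_b(\bR^d;\bR)$ with this property are viscosity solutions to the stated equation. \qed

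\end{document}
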